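# The signature of the discrete Hilbert–Einstein functional on convex cone-3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izmestiev proved the infinitesimal rigidity of convex polyhedra by computing the corank of the Hessian of the discrete Hilbert–Einstein functional for a triangulation with one interior vertex. We determine the positive index and the kernel of this Hessian for every triangulation of every compact hyperbolic or Euclidean cone-3-manifold with cone angles at most $2\pi$ and convex, possibly empty, boundary. A special case is Izmestiev's conjecture that a triangulated closed hyperbolic 3-manifold with $n$ vertices has corank $3n$ and exactly $n$ positive eigenvalues. The proof is finite-dimensional and uses no earlier rigidity theorem.

## 1. Introduction

Let $\mathbb X$ be Euclidean 3-space ($\varepsilon=0$) or hyperbolic 3-space ($\varepsilon=1$). A *triangulated cone-manifold* is a compact connected 3-manifold $M$ glued from compact nondegenerate tetrahedra of $\mathbb X$ by isometries of faces. The triangulation need not be simplicial, and incidences are counted with multiplicity. Let $V$ and $E$ be its sets of vertices and edges. Put $n=|V|$, and let $m$ be the number of interior vertices.

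Let $\ell_e$ be the length of an edge $e$, and $\theta_e$ the sum of the dihedral angles at $e$. Call $M$ *convex* if $\theta_e\le2\pi$ on interior edges and $\theta_e\le\pi$ on boundary edges. By the Schläfli formula, the Hessian of the discrete Hilbert–Einstein functional is the symmetric matrix
$$H=-\left(\partial\theta_e/\partial\ell_{e'}\right)_{e,e'\in E}.$$
Write $Q(\lambda,\mu)=-\sum_e\dot\theta_e(\lambda)\mu_e$ for its bilinear form. Let $H^\circ$ be the principal submatrix on the interior edges, which corresponds to fixing the boundary metric.

### Previous results

- The main theorem of [I1] says that $H^\circ$ has corank 3 for a convex polyhedron coned from an interior point. This is equivalent to Dehn's rigidity theorem.
- Izmestiev and Schlenker [IS] treated all triangulations of a convex polyhedron in $\mathbb R^3$. There $H^\circ$ has $m$ positive eigenvalues and corank $3m+b$, where $b$ counts the vertices inside faces.
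- Closed hyperbolic manifolds are infinitesimally rigid by Calabi and Weil. Hodgson–Kerckhoff [HK], Mazzeo–Montcouquiol [MM] and Weiss [We] extended this to cone angles below $2\pi$ using analysis on singular spaces, and [MM] also covers the Euclidean case. Using Weiss's work, Prosanov [Pr] proved rigidity for "controllably polyhedral" convex boundaries. Winter [Wi] gave a polyhedral proof of infinitesimal Stoker rigidity for Euclidean polytopes. These results concern kernels, not the index of $H$.
- For ideal and hyperideal tetrahedra the Hessian is semidefinite on each tetrahedron [LY]. This fails for compact tetrahedra. Glickenstein [Gl] studied the second variation along discrete conformal variations.

The signature for closed hyperbolic manifolds is Conjecture 1 of [I1], and [I2, §5] also raises the case of cone-manifolds. I know of no earlier solution.

### Results

A *motion* assigns to each tetrahedron $\sigma$ velocities $q_v^\sigma$ of its four vertices. It *induces* $\lambda\in\mathbb R^E$ if, in every tetrahedron, each edge $e$ changes length at rate $\lambda_e$.

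A motion is *compatible* if on each interior face the velocities from the two sides agree. It is *tangent* (or *normal*) to the boundary if on each boundary face the three velocities are tangent (or normal) to that face. In the Euclidean case, each condition is required only after adding a common vector to the three velocities. In the hyperbolic case, a compatible motion is simply a displacement of the vertices.

A *spindle* is the spherical suspension of a circle.

**Theorem A.** *Let $M$ be a convex triangulated cone-manifold, orientable or not.*

1. *$H$ has exactly $n$ positive eigenvalues in the hyperbolic case and $n-1$ in the Euclidean case. Its kernel consists of the variations induced by compatible motions tangent to the boundary.*
2. *If $\partial M\ne\emptyset$, then $H^\circ$ has exactly $m$ positive eigenvalues. Its kernel consists of the variations induced by compatible motions normal to the boundary.*
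3. *In the hyperbolic case $H^\circ$ has corank $3m_3+m_1+b$. Here $m_3$ counts the interior vertices with round link, and $m_1$ those whose link is a non-round spindle. The number $b$ counts the boundary vertices whose link is half of a spindle (round or not), cut along the equator.*

Write $\operatorname{ind}$ for the number of positive eigenvalues, and put $k_e=\lceil\theta_e/2\pi\rceil-1$.

**Theorem B.** *If $M$ is closed and orientable, with arbitrary cone angles, then*
$$\operatorname{ind}H\le n-1+\varepsilon+2\sum_e k_e.\tag{1}$$
*If some $\theta_e>2\pi$, then some subdivision has more positive eigenvalues than vertices. So the angle bound $2\pi$ in Theorem A is sharp.*

**Corollary C.**

1. *For a geodesically triangulated closed hyperbolic 3-manifold, $H$ has corank $3n$ and exactly $n$ positive eigenvalues* ([I1, Conjecture 1]).
2. *Compact hyperbolic 3-manifolds with convex polyhedral boundary are infinitesimally rigid: for every geodesic triangulation, $\ker H^\circ$ comes from vertex displacements* ([I1, Conjecture 2]).
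3. *If $M$ is convex and hyperbolic with $m=b=0$, then $H^\circ$ is negative definite. Hence every cone-manifold that is a union of tetrahedra of $M$, convex or not, is infinitesimally rigid relative to its boundary metric and cone angles.*

Theorem A contains the main theorem of [I1] and the signature theorem of [IS]; see §5. The main new results are the index statements, Theorem B, and the non-convex rigidity in Corollary C(3). The kernel statements are triangulated forms of the analytic theorems above and of their consequences under doubling. For these the novelty is the elementary proof, which is requested in Problems 4–6 of [I1].

**Method.** We realize $Q$ inside the Maslov form of three Lagrangian subspaces. Each pair of them interacts only locally, which gives (1). Conformal variations give a matching lower bound. Equality of the two bounds then determines the kernel.

## 2. The Maslov form

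Let $\Omega$ be a nondegenerate Hermitian form of signature $(N,N)$ on a complex vector space $\mathcal W$, linear in its first argument. A *Lagrangian* is an isotropic subspace of dimension $N$. Fix an orthogonal splitting $\mathcal W=\mathcal W_+\oplus\mathcal W_-$ into positive and negative parts. Each Lagrangian $A$ is the graph of a unitary map $U_A:\mathcal W_+\to\mathcal W_-$. Put
$$\rho(A,B)=\sum_jx_j,$$
where $e^{2\pi ix_j}$, with $0\le x_j<1$, are the eigenvalues of $U_B^{-1}U_A$. The eigenvalue 1 has multiplicity $\dim(A\cap B)$.

For Lagrangians $A,B,C$, define on $A\cap(B+C)$ the form
$$h(a,a')=-i\,\Omega(c,b'),\qquad a=b+c,\quad a'=b'+c',$$
where $b,b'\in B$ and $c,c'\in C$. Isotropy shows that $h$ is well defined and Hermitian. The next lemma is a version of the known formula for the Maslov triple index [CLM, KL].

**Lemma 1.** *Put $d=\dim(A\cap B\cap C)$. The radical of $h$ is $A\cap B+A\cap C$, and*
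$$\operatorname{rank}h=N-\dim(A\cap B)-\dim(B\cap C)-\dim(C\cap A)+2d,$$
$$\operatorname{ind}h=\rho(A,B)+\rho(B,C)+\rho(C,A)-N+d.$$

*Proof.* The sum of the three $\rho$'s is an integer, since the three determinants have product 1. It depends continuously on the splitting, since the multiplicities of the eigenvalue 1 are fixed. The space of splittings is connected, so the sum is independent of the splitting.

There is a nondegenerate plane meeting each of $A,B,C$ in a line. If two of them share a vector $x\ne0$, take $\operatorname{span}(x,y)$ with $\Omega(x,y)\neq0$, choosing $y$ in the third Lagrangian if $x$ is not in it. If they are pairwise transverse, then $h$ is nondegenerate on $A$. Choose $a=b+c$ with $h(a,a)\ne0$ and take $\operatorname{span}(b,c)$.

All three Lagrangians split along this plane and its orthogonal complement. All the assertions are additive, so we may assume $N=1$.

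If two of the Lagrangians coincide, then $h=0$ and the assertions are immediate. Otherwise $h\ne0$, and only the cyclic order of $U_A,U_B,U_C$ matters. For $(U_A,U_B,U_C)=(1,\pm i,-1)$ and $a=(1,1)$ we get $h(a,a)=\pm2$. The sum of the $\rho$'s is 2 and 1 respectively. ∎

## 3. The upper bound

In this section $M$ is closed and oriented, with arbitrary cone angles and $T$ tetrahedra. It has $2T$ faces, so $\chi(M)=0$ gives $|E|-T=n$. Scalar and cross products are extended complex bilinearly. The symbol $[g]_e$ denotes the increment of $g$ along an oriented edge.

### 3.1. Three Lagrangians

Let $\mathfrak g$ be the space of complex vector fields on $\mathbb X$ satisfying
$$\nabla_\xi W=i\varepsilon\,W\times\xi .$$
Such a field is determined by its value at one point. A Killing field $K$ with $\omega=\frac12\operatorname{curl}K$ satisfies $\nabla_\xi K=\omega\times\xi$ and $\nabla_\xi\omega=-\varepsilon K\times\xi$. Hence
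$$W_K:=\omega+i\varepsilon K\in\mathfrak g.$$
If $\varepsilon=1$, then $K\mapsto W_K$ is a bijection onto $\mathfrak g$ by dimension. If $\varepsilon=0$, then $\mathfrak g=\mathbb C^3$ and the $W_K$ are its real elements. In both cases $\dim_{\mathbb C}\mathfrak g=3$.

For a geodesic segment $e$ with unit tangent $t$, let $\mathcal J_e$ be the two-dimensional space of complex normal fields along $e$ with $Y'=i\varepsilon Y\times t$. It does not depend on the orientation of $e$. The Hermitian form
$$\Omega_e(Y,Z)=i\int_e\langle t\times Y,\bar Z\rangle$$
changes sign with the orientation. The lines $\mathcal J_e^\pm=\{t\times Y=\mp iY\}$ are orthogonal, and $\Omega_e=\pm\int|Y|^2$ on them.

The normal part $W^\perp$ of any $W\in\mathfrak g$ lies in $\mathcal J_e$, and $\langle W,t\rangle$ is constant along $e$. A real normal Jacobi field $J$ satisfies $J''=\varepsilon J$, so
$$Y_J:=t\times J'+i\varepsilon J\in\mathcal J_e.$$
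For $J=K^\perp$ we have $Y_J=W_K^\perp$.

A *flag* is a triple $\sigma\supset F\supset e$ of a tetrahedron, a face and an edge. Orient $F$ by the outward normal of $\sigma$, and orient $e$ as part of $\partial F$. Let $(\mathcal W,\Omega)$ be the direct sum of the spaces $(\mathcal J_e,\Omega_e)$ over all flags, with the splitting given by the $\mathcal J_e^\pm$. Then $N=12T$. Define three subspaces:

- $A$: the components at $(\sigma,F,e)$ and $(\sigma,F',e)$ agree.
- $B$: the components at $(\sigma,F,e)$ and $(\sigma',F,e)$ agree, when $\sigma$ and $\sigma'$ are placed side by side along $F$.
- $C$: for each pair $(\sigma,F)$, the three components are the normal parts of a single $W_{\sigma F}\in\mathfrak g$.

The field $W_{\sigma F}$ is unique, because a field tangent to two edges vanishes at their common vertex. So each subspace has dimension $12T$.

The spaces $A$ and $B$ are isotropic, because paired flags orient $e$ oppositely. For $C$ we need $\oint_{\partial F}\langle t\times W_1,\bar W_2\rangle=0$ for $W_1,W_2\in\mathfrak g$. This is clear if $\varepsilon=0$. If $\varepsilon=1$, the integrand is $\frac i2\partial_t\langle W_1,\bar W_2\rangle$. Thus $A,B,C$ are Lagrangians.

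**Lemma 2.** *The space $A\cap C$ consists of one field $W_\sigma\in\mathfrak g$ for each tetrahedron. If $\varepsilon=1$, then $d=0$. If $\varepsilon=0$, then $d$ is the dimension of the space of parallel vector fields on $M$.*

Here a parallel field is constant on each tetrahedron and matches across faces.

*Proof.* For an element of $A\cap C$, the difference $W_{\sigma F}-W_{\sigma F'}$ is tangent to $F\cap F'$. At a vertex, three such differences sum to zero and are multiples of three independent vectors. So they vanish.

The element also lies in $B$ exactly when the $W_\sigma$ match across faces. This settles the Euclidean case. In the hyperbolic case we obtain matching Killing fields $K$. Integrate $\frac12\Delta|K|^2=|\nabla K|^2+2|K|^2$ over all tetrahedra. The boundary terms cancel, so $K=0$. ∎

### 3.2. The Hessian inside the Maslov form

Suppose the plane of each face $F$ of $\sigma$ moves with a Killing field whose rotation part is $\omega_F$. A positive rotation about $t$ moves $F$ outward. So the dihedral angles vary by
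$$\dot\alpha_e=\sum_{F:\ e\subset F\subset\sigma}\langle\omega_F,t\rangle,\tag{2}$$
where $t$ is the tangent of the flag $(\sigma,F,e)$.

Given $\lambda\in\mathbb R^E$, choose a motion $(q^\sigma)$ inducing it. For each face $F$, also choose velocities $q^F$ of its vertices that are tangent to $F$ and induce $\lambda$ on its sides. Make these choices linearly in $\lambda$.

The normal components of the velocities at the ends of an edge determine a normal Jacobi field $J$, and hence $Y_J$. In this way $(q^\sigma)$ defines $a(\lambda)\in A$, and $(q^F)$ defines $b(\lambda)\in B$. On the vertices of $F$, the difference $q^\sigma-q^F$ is the restriction of a Killing field $K_{\sigma F}$. Therefore $a(\lambda)-b(\lambda)\in C$. A different choice of motion changes $a(\lambda)$ by an element of $A\cap C$.

**Lemma 3.** $h(a(\lambda),a(\mu))=Q(\lambda,\mu)$.

*Proof.* For $W\in\mathfrak g$,
$$-i\,\Omega_e(W^\perp,Y_J)=\int_e\big(\langle W,J'\rangle-i\varepsilon\langle t\times W,J\rangle\big)=[\langle W,J\rangle]_e .$$
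If $J$ comes from velocities $q^F$ inducing $\mu$, this equals $[\langle W,q^F\rangle]_e-\langle W,t\rangle\mu_e$. The first terms telescope around $F$. So for any $c=(W_{\sigma F})\in C$,
$$-i\,\Omega(c,b(\mu))=-\sum_{\rm flags}\langle W_{\sigma F},t\rangle\,\mu_e.\tag{3}$$

Take $c=a(\lambda)-b(\lambda)$. The plane of $F$ moves with $K_{\sigma F}$, so by (2) the real part of (3) is $Q(\lambda,\mu)$.

For the imaginary part, fix an end $v$ of $e$ and write $\langle K_{\sigma F},t\rangle=\langle q_v^\sigma,t\rangle-\langle q_v^F,t\rangle$. Among the flags at $e$, each $\sigma$ and each $F$ occurs twice, with opposite $t$. So these terms sum to zero. ∎

**Lemma 4.** *There is an $h$-positive subspace $\Pi$ of dimension $d+1-\varepsilon$ that is orthogonal to all $a(\mu)$.*

*Proof.* If $\varepsilon=1$, take $\Pi=0$. Let $\varepsilon=0$. For $s\in\mathbb R$ and a parallel field $X$, put $Zx=sx+X\times x$. Write $o_\tau$ for the centroid of a simplex $\tau$. The components $(Z(o_e-o_\sigma))^\perp$ define an element $z\in A$. We have $z=b+c$, where $b\in B$ has components $(Z(o_e-o_F))^\perp$ and $c\in C$ is given by $W_{\sigma F}=Z(o_F-o_\sigma)$.

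Write $W_{\sigma F}=Z(o_F-o_e)-Z(o_\sigma-o_e)$. Then (3) and the cancellation just used give $h(z,a(\mu))=0$.

Next, $\operatorname{curl}(W\times Zx)=(\operatorname{tr}Z)W-ZW$ for constant $W$. Let $\mathbf n$ be the outward normal. Stokes' theorem and the divergence theorem give
$$\begin{aligned}h(z,z)&=\sum_{\sigma,F}\oint_{\partial F}\langle W_{\sigma F}\times Z(x-o_F),dx\rangle\\&=\sum_\sigma\int_{\partial\sigma}\big\langle((\operatorname{tr}Z)Z-Z^2)(x-o_\sigma),\mathbf n\big\rangle\\&=\operatorname{vol}(M)\,(6s^2+2|X|^2).\end{aligned}$$
Since $h$ is real on these elements, their complex span is the required $\Pi$. ∎

### 3.3. The index of the Maslov form

**Proposition 5.** *For at least one orientation of $M$, we have $\operatorname{ind}h\le n+d+2\sum_ek_e$.*

*Proof.* We compute the three terms in Lemma 1.

*Edges.* Fix an edge $e$ of degree $D$ and a direction $t$ on it. The $D$ flags with this direction consist of a tetrahedron and its counterclockwise face about $t$. The map $U_B^{-1}U_A$ permutes the corresponding lines $\mathcal J_e^+$ cyclically, by parallel transport to the next tetrahedron clockwise.

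A full clockwise turn rotates normal vectors by $\theta_e$ about $t$, so it acts on $\mathcal J_e^+$ by $e^{-i\theta_e}$. The eigenvalues are therefore the $D$-th roots of $e^{-i\theta_e}$, with
$$x_j=\frac{k_e+1-\theta_e/2\pi+j}{D},\qquad 0\le j<D.$$
Sum over both directions and all edges. The degrees add up to $6T$, so
$$\rho(A,B)=|E|+2\sum_ek_e+6T-\frac1\pi\sum_e\theta_e.$$

*Faces.* On one side of a face, $\mathfrak g$ is the graph of a unitary map $U$ between three-dimensional spaces. On the other side the positive and negative parts are exchanged. So the block of $U_C^{-1}U_B$ at this face is $(x,y)\mapsto(U^{-1}y,Ux)$. Its eigenvalues are $1$ and $-1$, three times each. Hence $\rho(B,C)=3T$ and $\dim(B\cap C)=6T$.

*Tetrahedra.* We have $\rho(C,A)=\sum_\sigma\rho_\sigma$, where $\rho_\sigma$ depends only on the oriented tetrahedron $\sigma$. It is continuous in $\sigma$, since the eigenvalue 1 always has multiplicity 3 by Lemma 2. Put $\gamma(\sigma)=\rho_\sigma-3-\frac1\pi\sum_{e\subset\sigma}\alpha_e$. Lemma 1 now gives
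$$\operatorname{ind}h=d+|E|+2\sum_ek_e+\sum_\sigma\gamma(\sigma).\tag{4}$$

To bound $\gamma$, apply this to the double of $\sigma$, glued from $\sigma$ and its mirror image $\bar\sigma$. All its cone angles lie in $(0,2\pi)$, so $A\cap B=0$. For the double we thus have
$$\operatorname{rank}h=24-12-6=6,\qquad \operatorname{ind}h=6+\gamma(\sigma)+\gamma(\bar\sigma).$$
So $\gamma(\sigma)+\gamma(\bar\sigma)$ is a continuous integer-valued function on the connected space of tetrahedra. It is therefore constant.

Consider the Euclidean tetrahedron with vertices $(\pm x_1,\pm x_2,\pm x_3)$, taken with an even number of minus signs. One pair of opposite edges has
$$\ell_1=2\sqrt{x_2^2+x_3^2},\qquad\cot(\alpha_1/2)=x_1\sqrt{x_2^{-2}+x_3^{-2}},$$
and the other pairs are obtained by symmetry. At $x=(1,1,1)$, with $\sum\dot x_j=0$, we get $\dot\ell_j=-\sqrt2\,\dot x_j$, and $\dot\alpha_j$ is also a negative multiple of $\dot x_j$. So $Q$ is negative definite on a plane. By rescaling and continuity, the same holds for a small regular hyperbolic tetrahedron.

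By Lemma 3, the doubles of these tetrahedra have $\operatorname{ind}h\le4$. Hence $\gamma(\sigma)+\gamma(\bar\sigma)\le-2$ for all $\sigma$. For one of the two orientations of $M$ we therefore have $\sum_\sigma\gamma(\sigma)\le-T$. Substitute this into (4) and use $|E|-T=n$. ∎

Lemmas 3 and 4 give $\operatorname{ind}Q+d+1-\varepsilon\le\operatorname{ind}h$. Together with Proposition 5, this proves (1).

**Proposition 6.** *If equality holds in (1), then $\ker H$ consists exactly of the variations induced by compatible motions.*

*Proof.* A compatible motion gives $a(\lambda)\in A\cap B$. This lies in the radical of $h$, so $\lambda\in\ker H$ by Lemma 3.

Conversely, let $\lambda\in\ker H$, and use the orientation from Proposition 5. Let $Q^+$ be the sum of the positive eigenspaces of $H$. By the assumed equality, $a(Q^+)$ and $\Pi$ span a maximal $h$-positive complex subspace. On its orthogonal complement $h$ is negative semidefinite. The vector $a(\lambda)$ lies in this complement and is null. So it lies in the radical $A\cap B+A\cap C$.

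The summand in $A\cap C$ has the form $(W_{K_\sigma})$ for Killing fields $K_\sigma$. (If $\varepsilon=0$, first take real parts.) After subtracting $K_\sigma$ from $q^\sigma$, we have $a(\lambda)\in B$.

If $\varepsilon=1$, the fields $J=\operatorname{Im}Y_J$ now agree across each face. So $q_v^\sigma-q_v^{\sigma'}$ is tangent to two edges at $v$ and vanishes. If $\varepsilon=0$, the derivatives $J'$ agree, and hence so do the variations $\lambda_et+\ell_eJ'$ of the edge vectors. In both cases the motion is compatible. ∎

## 4. The lower bound

Let $M$ be closed and oriented. Let $G$ be a finite group of isometries preserving the triangulation, but not necessarily the orientation. The space $Q^+$ is a representation of $G$. Every invariant positive definite subspace embeds in it equivariantly, by orthogonal projection.

### 4.1. Conformal variations

Call a function $f$ on $\mathbb X$ *affine* if its Hessian is $\varepsilon f$ times the metric. In the hyperboloid model these are the restrictions of linear functions. A *potential* is an affine function if $\varepsilon=1$, and an affine function minus $|x|^2/2$ if $\varepsilon=0$. All these functions have Hessian proportional to the metric. So their derivative in a parallel normal direction is constant along any line or plane.

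Let $L$ be continuous, and affine or a potential on each tetrahedron. For a face $F$, let $j_F$ be the sum of the derivatives of $L$ along the two unit normals to $F$. For an edge $e$, let $\eta(\varphi)$, $\varphi\in\mathbb R/\theta_e\mathbb Z$, be the derivative of $L$ in the unit normal direction $\varphi$. Let $\eta_{Fe}$ be its value in the direction of $F$.

Between faces $\eta''=-\eta$, and at $F$ the derivative $\eta'$ jumps by $j_F$. Hence
$$w_e(L):=\sum_{F\supset e}\eta_{Fe}\,j_F=\int_0^{\theta_e}(\eta^2-\eta'^2)\,d\varphi.$$

The Euclidean case of the next formula is essentially the conformal variation formula of [Gl].

**Lemma 7.** *Let $f$ be continuous and affine on each tetrahedron. The motion $q_v^\sigma=f(v)\operatorname{grad}(L|_\sigma)(v)$ induces $\lambda_e=[f\,\partial_tL]_e$, and*
$$Q(\lambda,\lambda)=\sum_ew_e(L)\int_e\big((\partial_tf)^2+\varepsilon f^2\big).$$

*Proof.* The formula for $\lambda_e$ is the first variation of length. For a flag, let $\nu$ be the inward unit normal to $F$ in $\sigma$, and $u$ the inward unit normal to $e$ in $F$. The plane of $F$ moves with the Killing field that equals $(\partial_\nu L)f\nu$ along it. By (2),
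$$-\sum_{e\subset\sigma}\dot\alpha_e\lambda_e=\sum_{F\subset\sigma}\partial_\nu L\sum_{e\subset F}\partial_uf\,[f\,\partial_tL]_e .$$
The function $f\,(\partial_uf\,\partial_tL-\partial_uL\,\partial_tf)$ on $F$ does not depend on the oriented orthonormal frame $(t,u)$. So its increments telescope around $F$, and the inner sum equals $\sum_e\partial_uL\,[f\,\partial_tf]_e$. Finally, $[f\,\partial_tf]_e=\int_e((\partial_tf)^2+\varepsilon f^2)$. Sum over $\sigma$. ∎

### 4.2. Subdivisions

As in [IS], we follow the index under stellar subdivision. A *starring* is the simultaneous stellar subdivision of a $G$-invariant family $\mathcal F$ of simplices of positive dimension, at equivariantly chosen interior points. We require that each tetrahedron contain at most one member of $\mathcal F$. Barycentric subdivision is a sequence of three starrings.

**Lemma 8.** *Let $M$ be convex, and let $Q'$ be the form after a starring. Then $Q'^+$ embeds equivariantly in $Q^+\oplus\mathbb R^{\mathcal F}$.*

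*Proof.* Lift $\lambda\in\mathbb R^E$ to a variation $\tilde\lambda$ of the new triangulation by fixing the barycentric coordinates of the new vertices. New edges then keep the angle $2\pi$, and both halves of a subdivided edge have the same angle. So $Q'(\tilde\lambda,\mu)=Q(\lambda,s\mu)$, where $s\mu$ records the total variation along each old edge.

Thus $Q'$ is the orthogonal sum of $Q$ and $Q'|_{\ker s}$. Moreover $\ker s=\bigoplus_pR_p$, where $R_p$ is supported on the edges at the new vertex $p$. This sum is orthogonal, since no tetrahedron contains two new vertices. It suffices to find natural hyperplanes $N_p\subset R_p$ on which $Q'\le0$, such that the stabilizer of $p$ acts trivially on $R_p/N_p$.

Let $\tau$ be the simplex starred at $p$. Displacements of $p$ within $\tau$ give elements of $R_p\cap\ker Q'$.

Call an edge at $p$ *transverse* if it does not lie in $\tau$. Every variation supported on transverse edges is obtained from Lemma 7, applied on the star of $p$ with its boundary unglued. Here $f$ is the hat function of $p$, and $L$ vanishes on $\tau$ and is affine on each old tetrahedron. If $\theta_e=2\pi$ and $L$ is affine on each side of one plane through $e$, then $w_e(L)=0$. This applies to all transverse edges, and to all edges at $p$ if $\dim\tau\ge2$.

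If $\dim\tau\ge2$, let $N_p$ be spanned by the displacements and the transverse variations. It is a hyperplane, and $Q'$ vanishes on it. An invariant complement is spanned by the variation that lengthens all edges at $p$ inside $\tau$ at unit rate.

If $\dim\tau=1$, the displacements and the transverse variations span $R_p$. On $R_p$ the form $Q'$ is a positive multiple of
$$\int_0^{\theta_\tau}(\eta^2-\eta'^2)\,d\varphi.\tag{5}$$
Since $\theta_\tau\le2\pi$, Wirtinger's inequality shows that $N_p=\{\int\eta=0\}$ has the required properties. ∎

**Lemma 9.** *After finitely many starrings there is a $G$-invariant continuous function $L$, a potential on each tetrahedron, with $w_e(L)>0$ for every edge.*

The construction is a weighted Delaunay construction. Protecting the lower-dimensional faces first is an idea from conforming Delaunay meshing [MMG].

*Proof.* Pass to the barycentric subdivision $\mathcal T$. Its tetrahedra are embedded, and no two points of one tetrahedron lie in the same $G$-orbit.

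*Step 1: the function.* Fix a small $\delta>0$. Choose a finite invariant set of *sites* that contains the vertices and is $\delta^5$-dense in every simplex. For a site $s$ in an open $k$-simplex put $z_s=-1-\delta^{k+1}$.

A potential $P$ on a tetrahedron $\sigma$ is *admissible* if $P(s)\le z_s$ for all sites in $\sigma$. Let $L_0|_\sigma$ be the pointwise maximum of the admissible potentials. By linear programming it is a maximum of finitely many of them.

The restriction of $L_0$ to a face $\tau$ depends only on the sites in $\tau$. Indeed, the other constraints can be met by subtracting an affine function that vanishes on $\tau$ and is large at the other sites. So $L_0$ is continuous on $M$, and it is $G$-invariant.

Call $P$ *centered at $y$* if $P=-r\cosh\operatorname{dist}(y,\cdot)$ with $r>0$, or, when $\varepsilon=0$, if $P=r-\operatorname{dist}(y,\cdot)^2/2$.

*Step 2: if $P$ is admissible and centered at a point $y$ of a face $\tau$ of $\sigma$, then $P(s)<z_s$ for all sites in $\sigma\setminus\tau$.*

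Suppose $P(s)=z_s$ for a site $s$ interior to a $k$-face $\tau'\not\subset\tau$. The constants below depend only on $\mathcal T$. Comparison with $s$ and with a site near $y$ gives
$$-1-\delta^{k+1}\le P(y)\le-1+O(\delta^{10}).$$
So $P(y)-P(x)$ is comparable to $\operatorname{dist}(x,y)^2$ on $\sigma$, and $\operatorname{dist}(y,s)^2=O(\delta^{k+1})$.

For small $\delta$, the intersection $\tau\cap\tau'$ is therefore a nonempty proper face of $\tau'$. Barycentric coordinates show that its distance from $y$ is $O(\operatorname{dist}(y,s))$. So it contains a site $s'$ with $\operatorname{dist}(y,s')^2=O(\delta^{k+1})$. Then
$$P(s')\ge-1-O(\delta^{k+1})>-1-\delta^k\ge z_{s'},$$
a contradiction.

*Step 3: if $x$ is interior to an edge or triangle $\tau$ of $\sigma$, and $\xi$ is a unit normal to $\tau$ at $x$ pointing into $\sigma$, then $\partial_\xi L_0(x)>0$.*

Among the admissible potentials centered in $\tau$, choose $P$ maximizing $P(x)$. It exists by compactness of $\tau$. Let $y$ be its center.

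Suppose $y$ is relatively interior to a proper face $\tau_0$ of $\tau$. Let $g$ be the affine function vanishing on $\tau_0$ whose gradient at $y$ is the component normal to $\tau_0$ of the direction towards $x$. Then $g(x)>0$. For small $\beta>0$, the potential $P+\beta g$ is centered in $\tau$, and it is admissible by Step 2 applied to $\tau_0$. This contradicts maximality. So $y$ is interior to $\tau$.

Next, $P(x)=L_0(x)$. Otherwise, convex combinations give an admissible $P_1$ arbitrarily close to $P$ with $P_1(x)>P(x)$. Let $P_2$ be the potential that agrees with $P_1$ on $\tau$ and has zero normal derivatives there. It is close to $P$ and centered in $\tau$, and it is admissible by the strict inequalities for $P$ in Step 2. This again contradicts maximality.

Now let $g$ be the affine function vanishing on $\tau$ with gradient $\xi$ at $x$. For small $\beta>0$, Step 2 gives $L_0\ge P+\beta g$, with equality at $x$. Since $\partial_\xi P(x)=0$, we get $\partial_\xi L_0(x)\ge\beta$.

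*Step 4: the subdivision.* In each tetrahedron of $\mathcal T$, finitely many planes separate the regions where $L_0$ is a potential. For each such plane in turn, star successively the current edges in that tetrahedron that cross it, at the crossing points, together with their $G$-orbits. Each starring reduces the number of crossing edges. At the end $L_0$ is a potential on every tetrahedron.

On faces interior to tetrahedra of $\mathcal T$ we have $j_F\ge0$, because $L_0$ is a maximum of potentials. By Step 3, $j_F>0$ on the 2-skeleton of $\mathcal T$, and $\eta_{Fe}>0$ on its 1-skeleton.

Let $\phi_i$ be the sum of the hat functions of the vertices created by the $i$-th starring, taken at the time of their creation. It has strictly negative jumps on the faces that this starring creates inside old tetrahedra. Put $L=L_0-\sum_i\beta_i\phi_i$ with $1\gg\beta_1\gg\beta_2\gg\dots>0$. Then $j_F>0$ on all faces, and $\eta_{Fe}>0$ still holds on the 1-skeleton of $\mathcal T$.

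So $w_e(L)>0$ on that 1-skeleton. Every other edge has $\theta_e=2\pi$. There $\eta$ is the support function of a convex polygon with side lengths $j_F$, and $w_e(L)$ is twice its area. ∎

**Proposition 10.** *If $M$ is convex, then $Q^+$ contains a copy of the representation $\mathbb R^V$ if $\varepsilon=1$, and of $\mathbb R^V/\text{constants}$ if $\varepsilon=0$.*

*Proof.* For the subdivision of Lemma 9, this follows from Lemma 7 by letting $f$ vary. Let $V'$ be the vertex set of that subdivision. By Lemma 8, its positive space embeds in $Q^+\oplus\mathbb R^{V'\setminus V}$. Cancel $\mathbb R^{V'\setminus V}$ using complete reducibility. ∎

## 5. Proofs of the main results

**Theorem A for closed orientable $M$.** All $k_e$ vanish. So (1) and Proposition 10 give $\operatorname{ind}H=n-1+\varepsilon$, and Proposition 6 gives the kernel. Moreover, $Q^+$ is *isomorphic* to the representation in Proposition 10.

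**Parts 1 and 2 in general.** Pass to the orientation cover if $M$ is not orientable, and then double along the boundary if there is one. The result is closed, orientable and convex. Let $G$ be generated by the deck transformation and the reflection, whichever are present.

On the $G$-invariant variations, the Hessian form is a positive multiple of that of $H$. On the variations that are deck-invariant and odd under the reflection, it is a positive multiple of that of $H^\circ$. The corresponding parts of the representation in Proposition 10 have dimensions $n-1+\varepsilon$ and $m$. This gives both indices.

A kernel element of either symmetry type is induced by a compatible motion. By averaging, the motion can be given the same symmetry type. Across a boundary face, an even motion jumps by twice its normal part, and an odd motion by twice its tangential part. So compatibility across these faces is exactly the stated boundary condition. Conversely, motions satisfying that condition extend to compatible motions of the double.

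**Part 3.** By Lemma 2, a compatible motion inducing $\lambda=0$ is zero. So it suffices to count compatible velocities at each vertex separately.

Let $z$ be a compatible unit velocity at an interior vertex. Then $g(x)=\langle z,x\rangle$ is a well-defined function on the link. At a cone point, $z$ is fixed by a nontrivial rotation, so $g=\pm1$ there. The complement of the finite set $\{g=\pm1\}$ is connected, and the gradient lines of $g$ foliate it by meridians of length $\pi$. So the link is a spindle with poles $\pm z$. Conversely, the axis of a spindle gives such a velocity. The space of velocities therefore has dimension 3 for a round link, 1 for any other spindle, and 0 otherwise.

At a boundary vertex, apply the same argument in the double. The function $g$ is odd, so the boundary of the link is the equator. We obtain one dimension exactly when the link is half of a spindle. ∎

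**Theorem B.** Inequality (1) was proved in §3. Suppose $\theta_e>2\pi$. Subdivide barycentrically and then star an edge with this angle.

The decomposition in the proof of Lemma 8 does not use convexity. It shows that the starring increases the index by the index of (5) on piecewise sinusoidal functions. Within all $H^1$ functions on the circle, these have a complement orthogonal for (5), namely the functions vanishing at the break points. The form is negative there, since the pieces are shorter than $\pi$. By Fourier expansion the increase is therefore $2k_e+1\ge3$, while $n$ increases by 1. Repeating the starring gives $\operatorname{ind}H>n$. ∎

**Corollary C.** Parts 1 and 2 are special cases of Theorem A. In part 3, $H^\circ$ has no positive or zero eigenvalue. The corresponding matrix of a union of tetrahedra is a principal submatrix of $H^\circ$, so it is also negative definite. This last step follows [IS]. ∎

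**Recovering the theorems of [I1] and [IS].** Let $M$ be a convex polyhedron in $\mathbb R^3$. By Theorem A(2), $H^\circ$ has index $m$. Since $M$ is simply connected, a compatible motion becomes a single velocity field $q$ on the vertices after adding a translation on each tetrahedron.

Suppose the motion is normal to the boundary. For an edge $vw$ contained in an edge of the polyhedron, $q_v-q_w$ is normal to two non-parallel faces, so it vanishes. We may therefore assume $q=0$ on all edges of the polyhedron, and then $q$ is normal to each face. The corank is thus $3m+b$, as in [IS]. The case $m=1$, $b=0$ is the main theorem of [I1].
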